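\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\begin{document}

\title{Contracting Flows and Kolmogorov's Problem for Compact Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

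\begin{abstract}
We study Kolmogorov's question of whether a set can be contracted onto a polygon with an arbitrarily small loss of area. We prove that every compact subset of $\bR^n$ is mapped onto a finite union of simplices by a contraction that is arbitrarily close to the identity and loses arbitrarily little volume. The same holds for compact rectifiable sets of any codimension. We also characterize the measurable sets for which Kolmogorov's question has a positive answer, and show that up to a null set the answer is always positive. This settles two questions of Balka, Elekes and M\'ath\'e. The proof combines two constructions. A flow along gradients of Monge--Amp\`ere potentials collapses a rectifiable set of small measure without increasing any distance. A piecewise affine map then flattens the exceptional set that remains.
\end{abstract}
\maketitle

\section{Introduction}

A map $f\colon E\to\bR^n$, where $E\subset\bR^n$, is a \emph{contraction} if there is a constant $L<1$ such that
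\begin{align*}
|f(x)-f(y)|\le L|x-y|\qquad\text{for all }x,y\in E.
\end{align*}
Kolmogorov asked whether every planar set of finite area can be mapped onto a polygon by a contraction that loses less than a prescribed amount of area. The answer is negative for some open sets \cite{BEM}. In this paper we show that it is positive for all compact sets, in every dimension, and we determine the measurable sets for which it is positive.

By a \emph{polyhedron} we mean a finite union of closed simplices, which may have different dimensions. A \emph{short map} is a $1$-Lipschitz map $f\colon\bR^n\to\bR^n$, and its \emph{displacement} is
\begin{align*}
\disp f=\sup_{x\in\bR^n}|f(x)-x|.
\end{align*}
We measure the size of a set $U$ by the radius $r_k(U)=(\cH^k(U)/\omega_k)^{1/k}$ of the $k$-dimensional ball with the same Hausdorff measure. Our first theorem collapses a rectifiable set by a short map.

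\begin{theorem}\label{thm-flow}
Let $1\le k\le n$ and let $U\subset\bR^n$ be $k$-rectifiable with $\cH^k(U)<\infty$. There is a short map $F$ such that
\begin{align*}
\cH^k(F(U))=0\qquad\text{and}\qquad \disp F\le\binom nk r_k(U).
\end{align*}
\end{theorem}

The second theorem moves a compact null set into a polyhedron of lower dimension.

\begin{theorem}\label{thm-flatten}
Let $0\le k\le n$, let $K\subset\bR^n$ be compact with $\cH^{k+1}(K)=0$, and let $\epsilon>0$. There is a piecewise affine short map $g$ with $\disp g\le\epsilon$ that sends a neighborhood of $K$ into a polyhedron of dimension at most $k$.
\end{theorem}

An induction on the dimension, in which both theorems are applied at each stage, gives our main result.

\begin{theorem}[Main Theorem]\label{thm-main}
Let $K\subset\bR^n$ be compact and let $\epsilon>0$. There is a contraction $f\colon\bR^n\to\bR^n$ such that $f(K)$ is a polyhedron,
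\begin{align*}
|f(K)|>|K|-\epsilon\qquad\text{and}\qquad |f(x)-x|<\epsilon\quad\text{for all }x\in K.
\end{align*}
If $K$ is $k$-rectifiable and $\cH^k(K)<\infty$, then $f$ can be chosen so that, in addition, $f(K)$ has dimension at most $k$ and $\cH^k(f(K))>\cH^k(K)-\epsilon$.
\end{theorem}

For sets that are not compact we use the wider notion of polygon from \cite{BEM}. We say that a measurable set $E\subset\bR^n$ of finite measure has the \emph{Kolmogorov property} if for every $\epsilon>0$ there is a contraction $f\colon E\to\bR^n$ such that $|f(E)|\ge|E|-\epsilon$ and $\partial f(E)$ is covered by finitely many $(n-1)$-simplices.

\begin{theorem}\label{thm-measurable}
Let $E\subset\bR^n$.
\begin{itemize}
\item[(i)] If $E$ is $k$-rectifiable, $\cH^k(E)<\infty$ and $\epsilon>0$, then there is a contraction $f$ with $\cH^k(f(E))>\cH^k(E)-\epsilon$ such that $f(E)$ is the union of a polyhedron and an $\cH^k$-null set. For $k=n$ this applies to every measurable set of finite measure.
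\item[(ii)] A measurable set $E$ of finite measure has the Kolmogorov property if and only if there is a short map $g$ with $|g(E)|=|g(\overline E)|=|E|$.
\item[(iii)] The condition $|\overline E\setminus E|=0$ is sufficient in \textup{(ii)}. If $E$ is open and connected, it is also necessary.
\end{itemize}
\end{theorem}

Kolmogorov's question is recorded in a letter from Alexandroff to Hausdorff of December 1932. Balka, Elekes and M\'ath\'e in \cite{BEM} answered it in the negative with a bounded, simply connected open set. They then posed three problems \cite[Section 4]{BEM}. The first, which they single out as the most important, is Kolmogorov's question for compact sets. The second asks whether a compact planar null set can be moved into finitely many segments by a contraction close to the identity. The third asks whether every set of finite area can be contracted, with small loss, onto a polygon up to a null set. Theorem \ref{thm-main} answers the first problem and Theorem \ref{thm-measurable}(i) answers the third. Part (iii) shows that a boundary of positive measure, which their counterexample has, is the only obstruction for a domain.

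A related question of Laczkovich \cite{Laczkovich} asks whether every set of positive measure in $\bR^n$ has a Lipschitz map onto a cube. In the plane this follows from work of Uy \cite{Uy} and was proved in another way by Preiss (see \cite{ACP}). Matou\v{s}ek in \cite{Matousek} obtained a planar version with a uniform constant.

The closest work to ours is due to G\'asp\'ar. After treating particular sets such as the Sierpi\'nski carpet in \cite{Gaspar1}, he recently solved Laczkovich's problem in all dimensions in \cite{Gaspar2}, using proximal maps. There he also answers Kolmogorov's question positively for Jordan measurable sets. By the argument in \cite[Section 4]{BEM}, this answers the second problem above. We therefore claim no priority for the case $k=n-1$ of Theorem \ref{thm-flatten}, nor for the case $k=n$ of Theorem \ref{thm-flow}, which is closely tied to Laczkovich's problem. We prove both so that the paper is self-contained. To our knowledge, the first and third problems have remained open. Theorem \ref{thm-main} goes beyond the Jordan measurable case in three ways: the boundary of $K$ may have positive measure, the image is an actual finite union of simplices, and the codimension is arbitrary.

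We also mention the topological background. By theorems of Alexandroff \cite{Alexandroff} and Szpilrajn \cite{Szpilrajn}, a compact set with $\cH^{k+1}(K)=0$ can be moved onto a polyhedron of dimension at most $k$ by a continuous map close to the identity. The radial projections of Federer and Fleming \cite{FF} give Lipschitz maps of this kind, but they increase distances. Proposition \ref{prop-onto} below shows that the map can be taken to be short.

Our proof of Theorem \ref{thm-flow} adapts the flow method that Chang, Prywes and Yang use in \cite{CPY}, which builds on work of Reimann \cite{Reimann} and of Bonk, Heinonen and Saksman \cite{BHS}. In that method one flows along a vector field whose divergence controls the Jacobian and whose strain controls the distortion. After each short time step the field is chosen again, from a potential adapted to the map constructed so far. In \cite{CPY} the potential comes from the Green's function of the Paneitz operator and the trace-free strain is bounded, so the maps are quasiconformal.

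We use instead a convex Monge--Amp\`ere potential $\varphi$ of the current image $U_t$ of the set, and we flow along $-\nabla\varphi$. The strain is then nonpositive, so no distance increases, however long the flow runs. The estimate behind Gromov's proof of the isoperimetric inequality \cite{Gromov} shows that $r_k(U_t)$ decays like $e^{-t}$, while the speed of the flow is a constant times $r_k(U_t)$. Thus the set collapses after a finite total displacement.

To prove Theorem \ref{thm-main}, we cover $K$ by a polyhedron $P$ of almost the same measure and collapse $P\setminus K$ with the flow. This closes all the gaps of $K$ at once, which no piecewise affine map can do when $K$ is nowhere dense. After flattening, the image is locally a plane outside a compact null set. We push that set into a lower dimension and repeat the argument there.

Section \ref{sec-prelim} contains the facts about short maps, flows and potentials that are used in Section \ref{sec-flow} to prove Theorem \ref{thm-flow}. Section \ref{sec-prox} treats proximal maps, and Theorem \ref{thm-flatten} is proved in Section \ref{sec-flatten}. Theorems \ref{thm-main} and \ref{thm-measurable} are proved in Sections \ref{sec-main} and \ref{sec-measurable}.

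\subsection{Notation}
We write $|E|$ for Lebesgue measure and $\omega_k$ for the volume of the unit ball of $\bR^k$. Hausdorff measure $\cH^k$ is normalized to agree with Lebesgue measure on $\bR^k$. Open and closed balls are $B(x,s)$ and $\overline B(x,s)$. A $k$-plane is an affine subspace of dimension $k$. A set is \emph{$k$-rectifiable} if it is $\cH^k$-measurable and is covered, up to an $\cH^k$-null set, by countably many Lipschitz images of $\bR^k$. For a symmetric matrix $S$ and a linear subspace $T$ with orthonormal basis $(e_i)$, we put $\tr_TS=\sum_i\ip{Se_i}{e_i}$. The empty set counts as a polyhedron. We use Rademacher's theorem and the area formula as in \cite[Chapter 2]{AFP}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Short Maps and Contracting Flows}
Short maps do not increase $\cH^k$, and displacement satisfies
\begin{align*}
\disp(f\circ g)\le\disp f+\disp g.
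\end{align*}
By the Arzel\`a--Ascoli theorem, a sequence of short maps that is bounded at one point has a locally uniformly convergent subsequence.

\begin{lemma}\label{lemma-brouwer}
Let $0<\delta\le s$, and let $w\colon\overline B(a,s)\subset\bR^k\to\bR^k$ be continuous with $|w(x)-x|\le\delta$. Then the image of $w$ contains $\overline B(a,s-\delta)$.
\end{lemma}
\begin{proof}
For $z\in\overline B(a,s-\delta)$, the map $x\mapsto z+x-w(x)$ sends $\overline B(z,\delta)$ to itself. At a fixed point, $w(x)=z$.
\end{proof}

The following semicontinuity property is of a familiar type. It will let us pass to the limit in the flow, and it will also control the loss of measure.

\begin{prop}\label{prop-lsc}
Let $E\subset\bR^n$ be $k$-rectifiable, and let $f_j$ be short maps converging locally uniformly to $f$. Then
\begin{align*}
\cH^k(f(E))\le\liminf_{j\to\infty}\cH^k(f_j(E)).
\end{align*}
\end{prop}
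\begin{proof}
Up to a null set, $E$ is an increasing union of sets of the form $\bigcup_{i\le m}\gamma_i(A_i)$, with $A_i\subset\bR^k$ compact and $\gamma_i\colon\bR^k\to\bR^n$ Lipschitz. So we may assume that $E$ has this form. Let $\mu_j$ be the restriction of $\cH^k$ to $f_j(E)$. These measures have bounded mass and are supported in a fixed compact set. After passing to a subsequence, they converge weakly to a measure $\mu$ whose total mass is the lower limit in the statement.

By the area formula, $\cH^k$-almost every $y\in f(E)$ can be written as $y=f(\gamma_i(a))$, where $a$ is a density point of $A_i$ at which $f\circ\gamma_i$ has an injective derivative $M$. Fix such a point. After a linear change of variables in $\bR^k$, we may assume that $M$ is an isometric embedding. Let $L$ be the Lipschitz constant of $\gamma_i$ in the new variables, and put $u_j=f_j\circ\gamma_i$.

Let $0<\eta<1$. For all small $s$, and then all large $j$, the ball $D=\overline B(a,s)$ satisfies
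\begin{align*}
L^k|D\setminus A_i|\le\eta\,\omega_ks^k\qquad\text{and}\qquad |u_j(x)-y-M(x-a)|\le\eta s\quad\text{for }x\in D.
\end{align*}
Lemma \ref{lemma-brouwer}, applied to $a+M^T(u_j-y)$, gives $\cH^k(u_j(D))\ge(1-\eta)^k\omega_ks^k$. Since $u_j(D\cap A_i)$ lies in $f_j(E)\cap\overline B(y,(1+\eta)s)$, we get
\begin{align*}
\mu\big(\overline B(y,(1+\eta)s)\big)\ge\limsup_{j\to\infty}\mu_j\big(\overline B(y,(1+\eta)s)\big)\ge\big((1-\eta)^k-\eta\big)\omega_ks^k.
\end{align*}
Hence the $k$-dimensional density of $\mu$ is at least $1$ at almost every point of $f(E)$. A Radon measure whose upper $k$-density is at least $1$ on a Borel set dominates $\cH^k$ on that set \cite[Theorem 2.56]{AFP}. Therefore $\cH^k(f(E))\le\mu(\bR^n)$.
\end{proof}

The next proposition takes the place of the distortion and Jacobian estimates for quasiconformal flows in \cite[Section 2]{CPY}.

\begin{prop}\label{prop-flow}
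Let $\varphi\colon\bR^n\to\bR$ be smooth and convex with $|\nabla\varphi|\le c$, and let $\Psi_t$ solve
\begin{align*}
\frac{d}{dt}\Psi_t(x)=-\nabla\varphi(\Psi_t(x)),\qquad\Psi_0(x)=x.
\end{align*}
For $t\ge0$ the map $\Psi_t$ is short and $\disp\Psi_t\le ct$. If $T$ is a $k$-dimensional subspace and $T_t=D\Psi_t(x)T$, then the Jacobian $J_T\Psi_t(x)$ of $D\Psi_t(x)|_T$ satisfies
\begin{align}\label{eq-jacobian}
\log J_T\Psi_t(x)=-\int_0^t\tr_{T_s}D^2\varphi(\Psi_s(x))\,ds.
\end{align}
\end{prop}
\begin{proof}
The field is smooth and bounded, so the flow exists for all time, consists of diffeomorphisms, and has displacement at most $ct$. By convexity,
\begin{align*}
\frac{d}{dt}|\Psi_t(x)-\Psi_t(y)|^2=-2\ip{\nabla\varphi(\Psi_t(x))-\nabla\varphi(\Psi_t(y))}{\Psi_t(x)-\Psi_t(y)}\le0.
\end{align*}
Let the columns of $A_0$ be an orthonormal basis of $T$, and put $A=D\Psi_t(x)A_0$. Then $A'=-D^2\varphi\,A$ and $J_T\Psi_t=\det(A^TA)^{1/2}$. So
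\begin{align*}
\frac{d}{dt}\log J_T\Psi_t=-\tr\big((A^TA)^{-1}A^TD^2\varphi\,A\big)=-\tr_{T_t}D^2\varphi.
\end{align*}
\end{proof}

\subsection{The Monge--Amp\`ere Potential}
We quote the following case of the theorems of Brenier and McCann.

\begin{prop}[\cite{Brenier}, {\cite[Theorem 4.4]{McCann}}]\label{prop-brenier}
Let $W\subset\bR^k$ be a bounded open set with $|W|=\omega_k\rho^k>0$. There is a convex $\rho$-Lipschitz function $u$ on $\bR^k$ whose gradient pushes Lebesgue measure on $W$ forward to Lebesgue measure on $B(0,\rho)$. The density $D^2_{ac}u$ of the absolutely continuous part of its distributional Hessian satisfies $\det D^2_{ac}u=1$ almost everywhere in $W$.
\end{prop}

To have $u$ defined and $\rho$-Lipschitz on all of $\bR^k$, one takes the supremum of those tangent planes over $W$ whose slopes lie in $B(0,\rho)$.

\begin{lemma}\label{lemma-potential}
Let $Y\subset\bR^k$ be compact with $|Y|<\omega_k\rho^k$. There is a smooth convex function $v$ on $\bR^k$ with $|\nabla v|\le\rho$ such that, on a neighborhood of $Y$,
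\begin{align}\label{eq-amgm}
\tr(A^TD^2v\,A)\ge k|\det A|^{2/k}\qquad\text{for every $k\times k$ matrix }A.
\end{align}
\end{lemma}
\begin{proof}
Choose a bounded open set $W\supset Y$ with $0<|W|\le\omega_k\rho^k$, and let $u$ be given by Proposition \ref{prop-brenier}. For each $A$, the distribution $\tr(A^TD^2u\,A)$ is a nonnegative measure. By the arithmetic-geometric mean inequality, its absolutely continuous part has density at least $k|\det A|^{2/k}$ in $W$. Let $v$ be the convolution of $u$ with a nonnegative mollifier whose radius is less than half the distance from $Y$ to $\bR^k\setminus W$.
\end{proof}

\section{Proof of Theorem \ref{thm-flow}}\label{sec-flow}

The statement to be proved in this section is the following.

\begin{named}{Theorem \ref{thm-flow}}
Let $1\le k\le n$ and let $U\subset\bR^n$ be $k$-rectifiable with $\cH^k(U)<\infty$. There is a short map $F$ such that $\cH^k(F(U))=0$ and $\disp F\le\binom nk r_k(U)$.
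\end{named}

Put $N=\binom nk$. We first construct the vector field for one time step. A single field will shrink $k$-dimensional volume in every direction.

\begin{lemma}\label{lemma-field}
Let $Y\subset\bR^n$ be compact with $r_k(Y)<\rho$. There are a smooth convex function $\varphi$ on $\bR^n$ and an open set $V\supset Y$ such that
\begin{itemize}
\item[(i)] $|\nabla\varphi|\le N\rho$ on $\bR^n$,
\item[(ii)] $\tr_TD^2\varphi(x)\ge k$ for every $x\in V$ and every $k$-dimensional subspace $T$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $k$-element subset $I$ of $\{1,\dots,n\}$, let $\pi_I\colon\bR^n\to\bR^k$ be the corresponding coordinate projection. Then $|\pi_I(Y)|\le\cH^k(Y)<\omega_k\rho^k$. Let $v_I$ be the function given by Lemma \ref{lemma-potential} for $\pi_I(Y)$, and define
\begin{align*}
\varphi=\sum_Iv_I\circ\pi_I.
\end{align*}
This function is convex and satisfies (i). Let $V$ be a neighborhood of $Y$ such that \eqref{eq-amgm} holds for $v_I$ on $\pi_I(V)$, for all $I$. Let the columns of the $n\times k$ matrix $A$ be an orthonormal basis of $T$, and put $A_I=\pi_IA$. The Cauchy--Binet formula gives $\sum_I|\det A_I|^2=1$. In particular $|\det A_I|\le1$, and so on $V$
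\begin{align*}
\tr_TD^2\varphi=\sum_I\tr(A_I^TD^2v_I\,A_I)\ge k\sum_I|\det A_I|^{2/k}\ge k\sum_I|\det A_I|^2=k.
\end{align*}
\end{proof}

The time for which this field is useful depends on $Y$, and we have no lower bound for it. We therefore organize the iteration as an extremal problem.

\begin{lemma}\label{lemma-iterate}
Let $X\subset\bR^n$ be compact and $k$-rectifiable with $\cH^k(X)<\infty$, and let $\lambda>N$. There is a short map $F$ with $\cH^k(F(X))=0$ and $\disp F\le\lambda r_k(X)$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the family of short maps $F$ such that
\begin{align}\label{eq-budget}
\disp F+\lambda r_k(F(X))\le\lambda r_k(X).
\end{align}
It contains the identity. Both terms on the left are lower semicontinuous under locally uniform convergence, the second by Proposition \ref{prop-lsc}. So $\mathcal F$ is compact, and some $F\in\mathcal F$ minimizes $r_k(F(X))$. Put $Y=F(X)$ and $\sigma=r_k(Y)$. We must show that $\sigma=0$.

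Suppose that $\sigma>0$, and choose $\rho$ with $\sigma<\rho<\lambda\sigma/N$. Apply Lemma \ref{lemma-field} to $Y$, and let $\Psi_t$ be the flow of $-\nabla\varphi$. Fix $t>0$ so small that the trajectories starting in $Y$ stay in $V$ up to time $t$ and
\begin{align*}
N\rho t\le\lambda(1-e^{-t})\sigma.
\end{align*}
By \eqref{eq-jacobian}, we have $J_T\Psi_t\le e^{-kt}$ on $Y$ for every $T$. Since $Y$ is $k$-rectifiable, the area formula gives $r_k(\Psi_t(Y))\le e^{-t}\sigma$. The map $\Psi_t\circ F$ is short, and
\begin{align*}
\disp(\Psi_t\circ F)+\lambda r_k(\Psi_t(Y))\le\disp F+N\rho t+\lambda e^{-t}\sigma\le\disp F+\lambda\sigma.
\end{align*}
Thus $\Psi_t\circ F$ satisfies \eqref{eq-budget}, which contradicts the minimality of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Choose compact sets $X_1\subset X_2\subset\cdots\subset U$ with $\cH^k(U\setminus\bigcup_iX_i)=0$. By Lemma \ref{lemma-iterate} there are short maps $F_j$ with $\cH^k(F_j(X_j))=0$ and $\disp F_j\le(N+1/j)r_k(U)$. A subsequence converges locally uniformly to a short map $F$ with $\disp F\le Nr_k(U)$. For each $i$ we have $\cH^k(F_j(X_i))=0$ when $j\ge i$, so $\cH^k(F(X_i))=0$ by Proposition \ref{prop-lsc}. Hence $\cH^k(F(U))=0$.
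\end{proof}

\begin{remark}
For $k=n$ the constant is $1$. Lemma \ref{lemma-brouwer} shows that it cannot be improved when $U$ is a ball. We do not know the best constant for $k<n$.
\end{remark}

\section{Preliminaries for Theorem \ref{thm-flatten}}\label{sec-prox}

A \emph{cell} is an intersection of finitely many closed half-spaces. A map on $\bR^n$ is \emph{piecewise affine} if $\bR^n$ is covered by finitely many cells on each of which the map is affine. Compositions of such maps are piecewise affine. They send polyhedra onto polyhedra and do not raise the dimension.

We will produce piecewise affine short maps by taking one implicit time step of the gradient flow of a function
\begin{align}\label{eq-psi}
\psi(x)=\max_{p\in\Lambda}\big(\ip px-a_p\big),
\end{align}
where $\Lambda\subset\bR^n$ is finite. A slope $p$ is \emph{active} at $x$ if it attains the maximum. The subdifferential $\partial\psi(x)$ is the convex hull of the active slopes. The \emph{proximal map} of Moreau \cite{Moreau} sends $y$ to the unique minimizer of $x\mapsto\psi(x)+\frac12|x-y|^2$. Equivalently,
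\begin{align}\label{eq-prox}
x=\prox_\psi(y)\quad\Longleftrightarrow\quad y-x\in\partial\psi(x).
\end{align}
The use of these maps for problems of the present kind is due to G\'asp\'ar \cite{Gaspar2}.

\begin{lemma}\label{lemma-prox}
The map $\prox_\psi$ is short and piecewise affine. Its displacement is at most the Lipschitz constant of $\psi$.
\end{lemma}
\begin{proof}
The bound on the displacement follows from \eqref{eq-prox}. If $x$ and $x'$ are the images of $y$ and $y'$, then the monotonicity of $\partial\psi$ gives $|x-x'|^2\le\ip{y-y'}{x-x'}$. So the map is short.

For nonempty $I\subset\Lambda$, let $C_I$ be the cell on which all slopes in $I$ are active. By \eqref{eq-prox}, the cells $C_I+\operatorname{conv}I$ cover $\bR^n$, and $\prox_\psi(x+q)=x$ for $x\in C_I$ and $q\in\operatorname{conv}I$. Differences of points of $C_I$ are orthogonal to differences of points of $I$. Hence $x$ is an affine function of $x+q$ on $C_I+\operatorname{conv}I$.
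\end{proof}

The next proposition is a discrete counterpart of Theorem \ref{thm-flow} for $k=n$. Its proof raises the constants $a_p$ as far as possible, in the manner of the scheme of Oliker and Prussner \cite{OP} for the Monge--Amp\`ere equation.

\begin{prop}\label{prop-hyperplanes}
Let $C\subset\bR^n$ be compact with $r_n(C)<\epsilon$. There is a piecewise affine short map $g$ with $\disp g\le\epsilon$ such that $g(C)$ lies in finitely many hyperplanes.
\end{prop}
\begin{proof}
Let $\Lambda=\delta\bZ^n\cap\overline B(0,\epsilon)$ and $Q=(-\delta/2,\delta/2)^n$. Since $C$ is compact and $|C|<\omega_n\epsilon^n$, we can fix $\delta>0$ so small that
\begin{align}\label{eq-count}
|C+Q|<\delta^n\,\#\Lambda.
\end{align}
Given $a\in\bR^\Lambda$, define $\psi$ by \eqref{eq-psi}. We say that $p\in\Lambda$ is \emph{in contact} if it is active at some point $x_p$ with $x_p+p\in C$.

We claim that, for every $a$, some slope is not in contact. Otherwise we have points $x_p$ for all $p$, and $\ip{x_p-x_q}{p-q}\ge0$ by monotonicity. Suppose that $x_p+p+z=x_q+q+z'$ with $p\ne q$ and $z,z'\in Q$. Each nonzero coordinate of $p-q$ has modulus at least $\delta$, so
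\begin{align*}
\ip{x_p-x_q}{p-q}=\ip{z'-z}{p-q}-|p-q|^2<\delta\sum_i|p_i-q_i|-|p-q|^2\le0.
\end{align*}
This is impossible. Hence the cubes $x_p+p+Q\subset C+Q$ are pairwise disjoint, contrary to \eqref{eq-count}. The claim follows.

Let $\mathcal A$ be the set of $a\in[0,\infty)^\Lambda$ such that every $p$ with $a_p>0$ is in contact. It contains $0$, and it is closed because $C$ is compact. It is also bounded. Indeed, if $a\in\mathcal A$, then the claim gives $q$ with $a_q=0$. For each $p$ with $a_p>0$ we then have $a_p\le\ip{p-q}{x_p}$, where $x_p\in C-p$.

Choose $a\in\mathcal A$ maximizing $\sum_pa_p$, and put $g=\prox_\psi$. By Lemma \ref{lemma-prox}, this is a piecewise affine short map with $\disp g\le\epsilon$. Let $y\in C$ and $x=g(y)$, and suppose that only one slope $p$ is active at $x$. Then $x+p=y\in C$. If we increase $a_p$ slightly, $p$ remains active at $x$ and so is in contact. Every other slope remains active wherever it was active. The new vector therefore lies in $\mathcal A$, contradicting maximality. So two distinct slopes $p,q$ are active at $x$, and $x$ lies in the hyperplane $\{\ip{p-q}{\cdot}=a_p-a_q\}$.
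\end{proof}

\section{Proof of Theorem \ref{thm-flatten}}\label{sec-flatten}

We now pass from hyperplanes to arbitrary codimension.

\begin{named}{Theorem \ref{thm-flatten}}
Let $0\le k\le n$, let $K\subset\bR^n$ be compact with $\cH^{k+1}(K)=0$, and let $\epsilon>0$. There is a piecewise affine short map $g$ with $\disp g\le\epsilon$ that sends a neighborhood of $K$ into a polyhedron of dimension at most $k$.
\end{named}

Fix $k$, and call a compact set \emph{flattenable} if it satisfies this conclusion for every $\epsilon>0$. Flattening one piece of a set bends the other pieces. We get around this by applying the map with the smaller displacement first.

\begin{lemma}\label{lemma-union}
A finite union of flattenable sets is flattenable.
\end{lemma}
\begin{proof}
It suffices to treat two sets $K_1$ and $K_2$. Choose $g_1$ with $\disp g_1\le\epsilon/2$ that sends the $2\eta$-neighborhood of $K_1$ into a polyhedron $P_1$, where $0<\eta\le\epsilon/2$. Then choose $g_2$ with $\disp g_2\le\eta$ that sends a neighborhood of $K_2$ into a polyhedron $P_2$. Here both maps are piecewise affine and short, and both polyhedra have dimension at most $k$. The map $g_1\circ g_2$ sends the $\eta$-neighborhood of $K_1$ into $P_1$, and it sends a neighborhood of $K_2$ into $g_1(P_2)$.
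\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flatten}]
We use induction on $n\ge k$. For $n=k$ the identity map works. Let $n>k$.

Suppose first that $K$ lies in a hyperplane, which we may take to be $\bR^{n-1}\times\{0\}$. Let $g'$ be given by the induction hypothesis in $\bR^{n-1}$, with $\disp g'\le\epsilon/2$. Put
\begin{align*}
g(x',t)=\big(g'(x'),\ \operatorname{sign}(t)\max(|t|-\epsilon/2,0)\big).
\end{align*}
This map has the required properties, so $K$ is flattenable.

In general $|K|=0$, because $n\ge k+1$. Proposition \ref{prop-hyperplanes} gives a piecewise affine short map $g_0$ with $\disp g_0\le\epsilon/2$ such that $g_0(K)$ lies in hyperplanes $H_1,\dots,H_m$. Each set $g_0(K)\cap H_i$ is compact and $\cH^{k+1}$-null, and so it is flattenable. By Lemma \ref{lemma-union}, $g_0(K)$ is flattenable. Let $g_1$ flatten a neighborhood of $g_0(K)$ with $\disp g_1\le\epsilon/2$. Then $g=g_1\circ g_0$ has the required properties.
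\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

The main theorem will follow from Proposition \ref{prop-lsc} and the next statement.

\begin{prop}\label{prop-onto}
For every compact set $K\subset\bR^n$ and every $\epsilon>0$, there is a short map $f$ with $\disp f\le\epsilon$ such that $f(K)$ is a polyhedron.
\end{prop}

We will make the image polyhedral one dimension at a time, starting from the top. The maps used in lower dimensions are not piecewise affine, and they distort the part that is already finished. The following lemma repairs this.

\begin{lemma}\label{lemma-stable}
Let $P$ be a polyhedron and let $\epsilon>0$. There are a piecewise affine short map $S$ with $\disp S\le\epsilon$, a polyhedron $P'$ and a number $\eta>0$ such that
\begin{align*}
S(\Phi(P))=P'\qquad\text{for every short map $\Phi$ with }\disp\Phi\le\eta.
\end{align*}
\end{lemma}
\begin{proof}
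Suppose first that $P$ is a simplex, with affine hull $L$. Put $s=\epsilon/\sqrt n$. Let $P'$ be obtained by shrinking $P$ about its barycenter, so slightly that $P$ lies within distance $s/2$ of $P'$. Choose $0<\eta\le s/2$ such that $L\cap\overline B(z,\eta)\subset P$ for all $z\in P'$. Define
\begin{align*}
\psi(x)=s\min_{z\in P'}\|x-z\|_{\ell^1}.
\end{align*}
The epigraph of $\psi$ is a Minkowski sum of two cells, so $\psi$ has the form \eqref{eq-psi}. Its Lipschitz constant is at most $\epsilon$. Let $S=\prox_\psi$.

Let $\pi$ be the Euclidean nearest point projection onto $P'$. Suppose that $p=y-\pi(y)$ satisfies $|p|\le s$. For all $x\in\bR^n$ and $z\in P'$ we have $\ip p{z-\pi(y)}\le0$, and hence
\begin{align*}
\ip p{x-\pi(y)}\le\ip p{x-z}\le s\|x-z\|_{\ell^1}.
\end{align*}
Since $\psi(\pi(y))=0$, this says that $p\in\partial\psi(\pi(y))$. By \eqref{eq-prox}, $S=\pi$ at all points within distance $s$ of $P'$. These include the points of $\Phi(P)$, so $S(\Phi(P))\subset P'$.

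Conversely, let $z\in P'$ and let $\pi_L$ be the orthogonal projection onto $L$. Lemma \ref{lemma-brouwer}, applied to $\pi_L\circ\Phi$ on $L\cap\overline B(z,\eta)$, gives $x\in P$ with $\pi_L(\Phi(x))=z$. Then $S(\Phi(x))=\pi(\Phi(x))=z$. This proves the lemma for a simplex.

Now let $P=P_1\cup P_2$, where the lemma is known for $P_1$ and $P_2$. Choose $S_1,P_1',\eta_1$ for $P_1$ with $\disp S_1\le\epsilon/2$. Then choose $S_2,P_2',\eta_2$ for $P_2$ with $\disp S_2\le\min(\epsilon,\eta_1)/2$. Put $S=S_1\circ S_2$ and $\eta=\min(\eta_1/2,\eta_2)$. If $\disp\Phi\le\eta$, then $\disp(S_2\circ\Phi)\le\eta_1$, and so
\begin{align*}
S(\Phi(P))=P_1'\cup S_1(P_2').
\end{align*}
The lemma follows by induction on the number of simplices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-onto}]
We prove the proposition for sets with $\cH^{k+1}(K)=0$, by induction on $k=0,\dots,n$. When $k=n$ this condition holds for every set. When $k=0$, Theorem \ref{thm-flatten} maps $K$ onto a finite set. Let $k\ge1$. We construct $f$ as a composition of six short maps, each with displacement at most $\epsilon$. Since $\epsilon$ is arbitrary, this suffices.

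\emph{Step 1: closing the gaps.} After applying the map from Theorem \ref{thm-flatten}, we may assume that $K$ lies in finitely many $k$-planes. In each of these planes, cover the part of $K$ in that plane by finitely many closed cubes from a fine grid, each of which meets $K$. Let $P\supset K$ be the union of all these cubes. Since $K$ is compact, $\cH^k(P\setminus K)$ is as small as we like when the grids are fine enough. By Theorem \ref{thm-flow} there is then a short map $F$ with $\disp F\le\epsilon$ and $\cH^k(F(P\setminus K))=0$.

The compact set $F(P)$ has finite $\cH^k$-measure. So Theorem \ref{thm-flatten} gives a short map $g$ with $\disp g\le\epsilon$ such that $h=g\circ F$ maps $P$ into finitely many distinct $k$-planes $L_1,\dots,L_m$. We have
\begin{align}\label{eq-gaps}
\cH^k\big(h(P)\setminus h(K)\big)=0.
\end{align}

\emph{Step 2: the regular part of the image.} Let $O$ be the set of $y\in h(P)$ for which there are $i$ and $s>0$ with
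\begin{align*}
h(P)\cap B(y,s)=L_i\cap B(y,s).
\end{align*}
This set is relatively open in $h(P)$. We claim that it has full $\cH^k$-measure in $h(P)$.

The intersections $L_i\cap L_j$ with $i\ne j$ are $\cH^k$-null. By Rademacher's theorem and the area formula, almost every $y\in h(P)$ therefore has two properties. It lies in exactly one plane $L_i$, and it equals $h(x)$ for a relative interior point $x$ of one of the cubes $Q$, at which $h|_Q$ has an injective derivative $M$. By the first property, $h(P)$ is contained in $L_i$ near $y$. So $h$ maps a neighborhood of $x$ in $Q$ into $L_i$, and $M$ is an isomorphism onto the direction space of $L_i$. Lemma \ref{lemma-brouwer}, applied to $x+M^{-1}(h-y)$ on a small disc about $x$, shows that $h(Q)$ contains a neighborhood of $y$ in $L_i$. Thus $y\in O$, which proves the claim.

Moreover, $O\subset h(K)$. Indeed, $h(K)$ is closed, so a point of $O\setminus h(K)$ would be the center of a $k$-dimensional disc in $h(P)\setminus h(K)$, contrary to \eqref{eq-gaps}. It follows that $Z=h(K)\setminus O$ is compact and $\cH^k(Z)=0$.

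\emph{Step 3: lowering the dimension of the remainder.} Apply Theorem \ref{thm-flatten} to $Z$, with $k-1$ in place of $k$. We obtain an open set $W\supset Z$ and a piecewise affine short map $g_1$, with $\disp g_1\le\epsilon$, such that $g_1(\overline W)$ lies in a polyhedron of dimension at most $k-1$.

Every point of $O$ has a relative neighborhood in $h(K)$ that is a $k$-simplex. Finitely many of these simplices cover the compact set $h(K)\setminus W\subset O$. Let $P_0\subset h(K)$ be their union. Then
\begin{align*}
g_1(h(K))=P_1\cup R,\qquad\text{where}\quad P_1=g_1(P_0)\quad\text{and}\quad R=g_1\big(h(K)\cap\overline W\big).
\end{align*}
Here $P_1$ is a polyhedron, and $R$ is compact with $\cH^k(R)=0$.

\emph{Step 4: the induction hypothesis.} Apply Lemma \ref{lemma-stable} to $P_1$ to obtain $S$, $P_1'$ and $\eta$. By the induction hypothesis there is a short map $\Phi$ with $\disp\Phi\le\min(\eta,\epsilon)$ such that $\Phi(R)$ is a polyhedron. For $f=S\circ\Phi\circ g_1\circ h$ we get
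\begin{align*}
f(K)=S(\Phi(P_1))\cup S(\Phi(R))=P_1'\cup S(\Phi(R)).
\end{align*}
Since $S$ is piecewise affine, this is a polyhedron.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-onto}, there are short maps $f_j$ with $\disp f_j\to0$ such that each $f_j(K)$ is a polyhedron. The contractions $\tilde f_j=(1-1/j)f_j$ also map $K$ onto polyhedra, and they converge locally uniformly to the identity. Proposition \ref{prop-lsc}, with $k=n$, gives $\liminf_j|\tilde f_j(K)|\ge|K|$. If $K$ is $k$-rectifiable with finite measure, it also gives $\liminf_j\cH^k(\tilde f_j(K))\ge\cH^k(K)$. In that case $\tilde f_j(K)$ has finite $\cH^k$-measure, and so it has dimension at most $k$. Take $f=\tilde f_j$ with $j$ large.
\end{proof}

\begin{remark}
Let $K$ be any compact set with $\cH^k(K)<\infty$. Applying Theorem \ref{thm-flatten}, Theorem \ref{thm-flow} and Proposition \ref{prop-onto} in turn, we obtain a short map with displacement at most $\binom nkr_k(K)+\epsilon$ that sends $K$ onto a polyhedron of dimension less than $k$. No rectifiability is needed, because the first map moves $K$ into a polyhedron of dimension at most $k$.
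\end{remark}

\section{Proof of Theorem \ref{thm-measurable}}\label{sec-measurable}

For a set that is not closed we have to account for the points of its closure.

\begin{lemma}\label{lemma-closure}
Let $A\subset\bR^n$ be bounded and measurable, and let $\delta>0$. There are a short map $f$ and a polyhedron $P$ such that
\begin{align*}
\inter P\subset f(A)\subset P\qquad\text{and}\qquad\disp f\le r_n(\overline A\setminus A)+\delta.
\end{align*}
In particular, $\partial f(A)\subset\partial P$ is covered by finitely many $(n-1)$-simplices.
\end{lemma}
\begin{proof}
Choose a compact set $K\subset A$ with $r_n(\overline A\setminus K)\le r_n(\overline A\setminus A)+\delta/2$. Let $F$ be the map from Theorem \ref{thm-flow} for $U=\overline A\setminus K$ and $k=n$. By Proposition \ref{prop-onto}, a short map $f_0$ with $\disp f_0\le\delta/2$ sends $F(\overline A)$ onto a polyhedron $P$. Put $f=f_0\circ F$. The set $f(K)$ is compact and $|P\setminus f(K)|=0$. Hence $\inter P\subset f(K)\subset f(A)\subset P$.
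\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-measurable}]
(i) Choose compact sets $K_j\subset E$ with $\cH^k(E\setminus K_j)\to0$. Theorem \ref{thm-flow} gives short maps $F_j$ with $\cH^k(F_j(E\setminus K_j))=0$ and $\disp F_j\to0$. Proposition \ref{prop-onto} gives short maps $f_j$ with $\disp f_j\to0$ such that $f_j(F_j(K_j))$ is a polyhedron. The contraction $(1-1/j)f_j\circ F_j$ maps $E$ onto the union of a polyhedron and an $\cH^k$-null set. These contractions converge locally uniformly to the identity, so by Proposition \ref{prop-lsc} the loss of measure tends to zero.

(ii) Suppose that $g$ is short and $|g(E)|=|g(\overline E)|=|E|$. Let $\pi_j$ be the nearest point projection onto $B_j=\overline B(0,j)$, and put $A_j=g(\pi_j(E))$. Then
\begin{align*}
g(E\cap B_j)\subset A_j\subset g(E\cap B_j)\cup g(\partial B_j)\qquad\text{and}\qquad\overline{A_j}\subset g(\overline E)\cup g(\partial B_j).
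\end{align*}
Since $g(\partial B_j)$ is null, $A_j$ is measurable, $|A_j|\to|E|$ and $|\overline{A_j}|\le|E|$. So $|\overline{A_j}\setminus A_j|\to0$. By Lemma \ref{lemma-closure} there are short maps $f_j$ with $\disp f_j\to0$ such that $\partial f_j(A_j)$ is covered by finitely many $(n-1)$-simplices. The contractions $(1-1/j)f_j\circ g\circ\pi_j$ converge locally uniformly to $g$. By Proposition \ref{prop-lsc}, the measures of their images of $E$ tend to $|g(E)|=|E|$. Thus $E$ has the Kolmogorov property.

Conversely, let $f_j$ be contractions of $E$ with $|f_j(E)|\to|E|$ and $|\partial f_j(E)|=0$. By Kirszbraun's theorem they extend to short maps. After translating and passing to a subsequence, these converge locally uniformly to a short map $g$. We have $|f_j(\overline E)|\le|\overline{f_j(E)}|=|f_j(E)|$, so Proposition \ref{prop-lsc} gives
\begin{align*}
|g(E)|\le|g(\overline E)|\le|E|.
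\end{align*}
If $K\subset E$ is compact, then every neighborhood of $g(K)$ contains $f_j(K)$ for large $j$. Therefore
\begin{align*}
|g(E)|\ge|g(K)|\ge\limsup_{j\to\infty}|f_j(K)|\ge|E|-|E\setminus K|.
\end{align*}
Taking the supremum over $K$ gives $|g(E)|\ge|E|$.

(iii) If $|\overline E\setminus E|=0$, we may take $g$ to be the identity. Now let $E$ be open and connected, and let $g$ be as in (ii). We show that $g$ is an isometry on $E$, by the argument of \cite[Lemma 3.1]{BEM}. Since $g$ is short and $|g(E)|=|E|<\infty$, we have $|g(A)|=|A|$ for every measurable $A\subset E$. Suppose that $|x-y|=2s$ and that $A=\overline B(x,s)\cup\overline B(y,s)$ lies in $E$. Then $g(A)$ has measure $2\omega_ns^n$ and lies in $\overline B(g(x),s)\cup\overline B(g(y),s)$. This forces $|g(x)-g(y)|\ge2s$. So $g$ agrees with a Euclidean isometry near each point of $E$. By connectedness and continuity it agrees with a single isometry on $\overline E$. Hence $|\overline E|=|g(\overline E)|=|E|$.
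\end{proof}

\begin{remark}
Simplices of lower dimension cannot be avoided in Theorem \ref{thm-main}. Following the ring construction in \cite[Section 4]{BEM}, let $K=\{1\le|x|\le2\}\cup\{0\}\subset\bR^2$, and let $f_j$ be contractions with $|f_j(K)|\to|K|$. The arguments above show that, after composing with isometries, a subsequence converges to a short map that is the identity on the annulus. This map fixes $0$, the only point within distance $1$ of every point of the unit circle. So $f_j(0)$ is an isolated point of $f_j(K)$ for large $j$ in the subsequence.
\end{remark}

\end{document}
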